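\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Perf}{Perf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ztwo}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\catD}{\mathcal{D}}
\newcommand{\Kn}{\mathcal{K}}
\newcommand{\pser}[1]{[\![#1]\!]}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\title{Real Kn\"{o}rrer periodicity by row and column operations}
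\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spellmann--Young proved two Real versions of Kn\"{o}rrer periodicity for equivariant matrix factorizations, one antilinear and one contravariant. We give a short direct proof of both. It assumes neither Kn\"{o}rrer's theorem nor any theory of group actions on categories. The main step is conjugation by three unipotent block matrices, and compatibility with duality comes from a single bilinear form. The equivalences hold before passing to triangulated hulls and in the presence of discrete torsion.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begin{small} \tableofcontents \end{small}

\section{Introduction}

This paper gives an elementary proof of the two Real Kn\"{o}rrer periodicity theorems of Spellmann--Young \cite{SY}.

\subsection{Background and motivation}
Fix $R=\mathbb{C}\pser{x_1,\dots,x_n}$ and $w \in R$. Matrix factorizations of $w$, introduced in \cite{Eis}, form a $2$-periodic differential graded (dg) category $\MF(R,w)$. Kn\"{o}rrer showed that adding two squares to $w$ does not change this category.

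\begin{theorem}[\cite{Kno}]\label{thm:knorrer}
The dg categories $\MF(R,w)$ and $\MF(R\pser{y,z},w+y^2+z^2)$ are quasi-equivalent.
\end{theorem}

Solberg treated $w+uv$ in arbitrary characteristic \cite{Sol}, Hirano proved a global equivariant version \cite{Hir} and Brown found an $8$-periodic version over $\mathbb{R}$ \cite{Bro}. The effect of Kn\"{o}rrer's functor on bilinear forms was studied by Hori--Walcher \cite{HW} and Bertin--Rosay \cite{BR}. Spellmann--Young extended Theorem \ref{thm:knorrer} to finite groups in which half of the elements act antilinearly or contravariantly \cite{SY}.

The proof in \cite{SY} takes Theorem \ref{thm:knorrer} as given, promotes Kn\"{o}rrer's functor to a morphism of Real $2$-representations and passes to homotopy fixed points using Elagin's work on equivariant triangulated categories \cite{Ela}. The contravariant case needs two further coherence theorems about fixed point categories. The resulting equivalences are between triangulated hulls. Brown--Walker later proved that homotopy categories of equivariant matrix factorizations are idempotent complete \cite{BW}. This makes the hulls unnecessary, but Theorem \ref{thm:knorrer} and the coherence arguments are still needed. More recently, Chen--Wu used $C_2$-equivariantization and Gorenstein projective modules to prove periodicity, up to retracts, for polynomial extensions of any ring in which $2$ is invertible \cite{CW}. Our aim is to prove the theorems of \cite{SY} starting from the definitions.

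\subsection{Main results}
Let $\hat{G}$ be a finite group, $\pi:\hat{G}\rightarrow C_2=\{\pm 1\}$ a homomorphism and $G=\ker \pi$. Write $\Perf(\catC)$ for the triangulated hull of a dg category $\catC$.

In the \emph{antilinear setting}, $\hat{G}$ acts on $R$ by ring automorphisms which fix $w$, with $G$ acting $\mathbb{C}$-linearly and $\hat{G}\setminus G$ acting antilinearly. On $R\pser{y,z}$ we put
\begin{equation}\label{eq:antilin}
\sigma(y)=\pi(\sigma)y,\qquad \sigma(z)=z,\qquad \sigma\in\hat{G}.
\end{equation}

\begin{theorem}[cf. {\cite[Theorem 1.2]{SY}}]\label{thm:antilin}
In the antilinear setting, there is an $\mathbb{R}$-linear quasi-equivalence
\[
\MF_{\hat{G}}(R,w)\xrightarrow{\sim}\MF_{\hat{G}}(R\pser{y,z},w+y^2+z^2).
\]
The same holds after applying $\Perf$ to both sides.
\end{theorem}

In the \emph{contravariant setting}, $\pi$ is surjective and $\hat{G}$ acts on $R$ by $\mathbb{C}$-algebra automorphisms with $\sigma(w)=\pi(\sigma)w$. On $R\pser{y,z}$ we let $G$ fix $y$ and $z$ and put
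\begin{equation}\label{eq:contra}
\sigma(y)=-iz,\qquad \sigma(z)=iy,\qquad \sigma\in\hat{G}\setminus G.
\end{equation}
The category $\MF_G(R,w)$ then has two duality structures, $(P_0,\Theta)$ and $(P_1,\Theta)$, defined in Section \ref{sec:duality}. The first is the duality of \cite{SY} and the second is its shifted and signed version; see Appendix \ref{app:compare}.

\begin{theorem}[cf. {\cite[Theorem 1.3]{SY}}]\label{thm:contra}
In the contravariant setting, there are quasi-equivalences of $\mathbb{C}$-linear dg categories with duality
\begin{align*}
\big(\MF_G(R,w),P_0,\Theta\big)
&\xrightarrow{\sim}\big(\MF_G(R\pser{y_1,z_1},w+y_1^2+z_1^2),P_1,\Theta\big)\\
&\xrightarrow{\sim}\big(\MF_G(R\pser{y_1,z_1,y_2,z_2},w+y_1^2+z_1^2+y_2^2+z_2^2),P_0,\Theta\big),
\end{align*}
where $\hat{G}$ acts on each pair $(y_j,z_j)$ by \eqref{eq:contra}. The same holds after applying $\Perf$ throughout.
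\end{theorem}

No assumption is made on the singularities of $w$. Both theorems remain true after twisting by a $2$-cocycle; see Corollary \ref{cor:twist}.

\subsection{Strategy of proof}
We work in the coordinates
\begin{equation}\label{eq:uv}
u=z-iy,\qquad v=z+iy,\qquad uv=y^2+z^2.
\end{equation}
The group $\Gamma$ which acts on the factorizations is $\hat{G}$ in the antilinear setting and $G$ in the contravariant setting. In both cases $\Gamma$ fixes $u$ and $v$. After one averaging argument, the differential of an equivariant factorization $N$ of $w+uv$ is therefore a power series $d(u,v)$ with invariant coefficients. Two difference quotients and one derivative of this series are the entries of three unipotent matrices. Their product identifies the image of $N/(u,v)N$ under Kn\"{o}rrer's functor with $N\oplus\Sigma N$ (Proposition \ref{prop:summand}), and it is equivariant by construction. Full faithfulness is read off from the endomorphisms of the rank one factorization $K$ of $uv$, and Fitting's lemma splits off the summand $N$. In particular, Theorem \ref{thm:knorrer} is proved along the way.

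For Theorem \ref{thm:contra}, we define the dual of a factorization using all elements of $\hat{G}\setminus G$ at once. There are then no choices to compare and no associativity constraints to track. Compatibility with duality reduces to the equations $\sigma(u)=-u$ and $\sigma(v)=v$.

Several ingredients are due to others. The plan of proving full faithfulness and then realizing $N\oplus\Sigma N$ goes back to Kn\"{o}rrer \cite{Kno}, who passes through two double branched covers; see also \cite{Sol} and \cite[Chapter 12]{Yos}. The computation of $\End(K)$ is standard; compare \cite[\S 5.3]{Dyc}. Our changes of basis are a matrix-valued form of the familiar row operations on Koszul factorizations \cite{KR}. Idempotent completeness is due to Dyckerhoff \cite[Lemma 5.6]{Dyc} and, equivariantly, to Brown--Walker \cite{BW}; we include a short proof for complete rings. Tensoring with a form on $K$ is the mechanism used in \cite{HW}, \cite{BR} and \cite{SY}. What this paper contributes is the equivariant calculation in Proposition \ref{prop:summand} and the model of the duality in Definition \ref{def:dual}, which together replace the categorical machinery.

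\section{Preliminary material}

All gradings are by $\Ztwo$, and $|m|$ is the degree of a homogeneous element $m$. Formulas involving degrees are extended additively.

\subsection{$2$-periodic dg categories}\label{sec:dg}
A dg functor is a \emph{quasi-equivalence} if it is a quasi-isomorphism on morphism complexes and is essentially surjective on the homotopy categories $H^0$. A \emph{dg isomorphism} is a closed even isomorphism. Composition in $\catC^{\op}$ carries the Koszul sign. The following definition is that of \cite[\S 5.1]{SY}, after \cite{Sch}.

\begin{definition}
A \emph{duality structure} on a dg category $\catC$ is a dg functor $P:\catC^{\op}\rightarrow\catC$ with natural dg isomorphisms $\Theta_M:M\rightarrow PPM$ satisfying $P(\Theta_M)\circ\Theta_{PM}=\id_{PM}$. A \emph{quasi-equivalence of dg categories with duality} $(\catC,P,\Theta)\rightarrow(\catD,Q,\Xi)$ is a quasi-equivalence $T$ with natural dg isomorphisms $\psi_M:TPM\rightarrow QTM$ satisfying
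\begin{equation}\label{eq:form}
Q(\psi_M)\circ\Xi_{TM}=\psi_{PM}\circ T(\Theta_M).
\end{equation}
\end{definition}

The composite of $(T,\psi)$ and $(T',\psi')$ is $T'T$ with the isomorphisms $\psi'_{TM}\circ T'(\psi_M)$.

Triangulated hulls are needed only to recover the wording of \cite{SY}. If $\catC$ has shifts and cones, then the Yoneda functor exhibits $H^0(\Perf(\catC))$ as the idempotent completion of $H^0(\catC)$; see \cite{Kel}. The duality on $\Perf(\catC)$ is by definition the extension of that on $\catC$ along this functor. Hence, when idempotents split in $H^0(\catC)$, the category $\catC$ is itself a model of $\Perf(\catC)$, with or without duality.

\subsection{Equivariant matrix factorizations}
From now on, $R$ may be any complete noetherian local commutative ring, with maximal ideal $\mathfrak{m}$. Let $\Gamma$ be a finite group whose order is invertible in $R$. Suppose that $\Gamma$ acts on $R$ by ring automorphisms and fixes $w\in R$.

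\begin{definition}\label{def:MF}
An object of $\MF_{\Gamma}(R,w)$ is a graded free $R$-module $M$ of finite rank with
\begin{itemize}
\item an odd $R$-linear map $d=d_M$ such that $d^2=w$, and
\item an action of $\Gamma$ by even additive maps which commute with $d$ and satisfy $\gamma(rm)=\gamma(r)\gamma(m)$.
\end{itemize}
The morphisms from $M$ to $M'$ form the complex $\Hom_R(M,M')^{\Gamma}$ of equivariant maps, with differential $D\phi=d\phi-(-1)^{|\phi|}\phi d$.
\end{definition}

Since $\Gamma$ need not act $\mathbb{C}$-linearly, this covers both $\MF_{\hat{G}}$ and $\MF_G$ of \cite{SY}, whose structure map $u_{\gamma}$ is the action of $\gamma^{-1}$. The shift $\Sigma M$ is $M$ with the opposite grading and differential $-d$. Cones are given by the usual formula.

\begin{lemma}\label{lem:idem}
Let $\phi$ be a closed even endomorphism of $M\in\MF_{\Gamma}(R,w)$ such that $\phi^2-\phi$ is exact. Then $\phi$ is homotopic to a closed even endomorphism $q$ with $q^2=q$.
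\end{lemma}

\begin{proof}
Each $M/\mathfrak{m}^jM$ has finite length. By Fitting's lemma, it is the direct sum of the image and the kernel of $\phi^l$ for $l\gg0$, with $\phi$ invertible on the first summand and nilpotent on the second. Both summands are graded. They are respected by $\phi$, by $d$, by $\Gamma$ and by the reductions $M/\mathfrak{m}^{j+1}M\rightarrow M/\mathfrak{m}^jM$, since all these maps commute with $\phi$. The projections onto the first summands therefore define, in the limit, a closed even equivariant idempotent $q$ of $M$ which commutes with $\phi$.

The closed endomorphism $t=\phi+q-1$ acts as $\phi$ and $\phi-1$ on the two summands of $M/\mathfrak{m}M$, so it is invertible by Nakayama's lemma. Hence $\phi-q=(\phi^2-\phi)t^{-1}$ is exact.
\end{proof}

As $R$ is local, the summand $qM$ is free and so is an object of $\MF_{\Gamma}(R,w)$. Thus idempotents split in the homotopy category, and Section \ref{sec:dg} gives the following.

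\begin{corollary}[cf. \cite{BW}]\label{cor:perf}
The Yoneda functor $\MF_{\Gamma}(R,w)\rightarrow\Perf(\MF_{\Gamma}(R,w))$ is a quasi-equivalence.
\end{corollary}

\section{Periodicity for Real equivariant matrix factorizations}\label{sec:equiv}

In this section we prove periodicity for $\MF_{\Gamma}(R,w)$ and deduce Theorem \ref{thm:antilin}.

\subsection{The Kn\"{o}rrer functor}
Let $S=R\pser{u,v}$, with $\Gamma$ fixing $u$ and $v$. Define $K\in\MF_{\Gamma}(S,uv)$ by
\[
K=Se_0\oplus Se_1,\qquad |e_j|=j,\qquad de_0=ue_1,\qquad de_1=ve_0,\qquad \gamma e_j=e_j.
\]
The Kn\"{o}rrer functor $\Kn:\MF_{\Gamma}(R,w)\rightarrow\MF_{\Gamma}(S,w+uv)$ sends $M$ to $K\otimes_RM$, with the diagonal action of $\Gamma$ and
\[
d(a\otimes m)=da\otimes m+(-1)^{|a|}a\otimes dm,\qquad
\Kn(\phi)(a\otimes m)=(-1)^{|\phi||a|}a\otimes\phi m.
\]
With respect to $e_0$ and $e_1$, the differential of $\Kn M$ is the block matrix $\left(\begin{smallmatrix} d_M & v\\ u & -d_M\end{smallmatrix}\right)$.

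\begin{proposition}\label{prop:ff}
The functor $\Kn$ is a quasi-isomorphism on morphism complexes.
\end{proposition}

\begin{proof}
Write $d_K=u\xi+v\eta$, where $\xi=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $\eta=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The complex $\End_S(K)$ has the $S$-basis $1,\xi,\eta,\eta\xi$, and
\[
D(\eta\xi)=u\xi-v\eta,\qquad D\eta=u,\qquad D\xi=v.
\]
So $D$ maps the $\Gamma$-stable $R$-submodule $L=S\eta\xi\oplus S\eta\oplus R\pser{v}\xi$ isomorphically onto $DL=S(u\xi-v\eta)\oplus uS\oplus vR\pser{v}$. Since $S=R\pser{v}\oplus uS$, we have
\[
\End_S(K)=R\cdot 1\oplus(L\oplus DL).
\]
The inverse of $D:L\rightarrow DL$ is an $R$-linear equivariant contraction of $L\oplus DL$.

Under the canonical equivariant isomorphism of complexes
\[
\Hom_S(\Kn M,\Kn M')\simeq\End_S(K)\otimes_R\Hom_R(M,M'),
\]
the map $\Kn$ is $\phi\mapsto1\otimes\phi$. It is thus the inclusion of a direct summand whose complement is equivariantly contractible. Now take $\Gamma$-invariants.
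\end{proof}

For $N\in\MF_{\Gamma}(S,w+uv)$, let $\bar{N}=N/(u,v)N$. This is an object of $\MF_{\Gamma}(R,w)$.

\begin{proposition}\label{prop:summand}
There is a dg isomorphism $\Kn\bar{N}\simeq N\oplus\Sigma N$ in $\MF_{\Gamma}(S,w+uv)$.
\end{proposition}

\begin{proof}
Choose an even $R$-linear section $s$ of $N\rightarrow\bar{N}$. Replacing $s$ by $|\Gamma|^{-1}\sum_{\gamma}\gamma s\gamma^{-1}$, we may assume that it is equivariant. By Nakayama's lemma, $s$ identifies $N$ with $S\otimes_R\bar{N}$ as a graded equivariant $S$-module. The differential of $N$ is then a power series
\[
d=d(u,v)\in A\pser{u,v},\qquad A=\End_R(\bar{N})^{\Gamma}.
\]
Put $d'=d(0,v)$ and $\bar{d}=d(0,0)$, so that $\bar{d}$ is the differential of $\bar{N}$. Define odd elements of $A\pser{u,v}$ by
\[
X=\frac{d'-\bar{d}}{v},\qquad Y=\frac{d-d'}{u},\qquad Z=\frac{\partial d}{\partial v}.
\]
From $d^2=w+uv$ and $(d')^2=\bar{d}^{\,2}=w$ we obtain
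\[
d'X+X\bar{d}=\frac{(d')^2-\bar{d}^{\,2}}{v}=0,\qquad
dY+Yd'=\frac{d^2-(d')^2}{u}=v,\qquad
dZ+Zd=\frac{\partial (d^2)}{\partial v}=u.
\]
These three relations give, in turn,
\begin{alignat*}{2}
\mat{1}{0}{-X}{1}\mat{\bar{d}}{v}{u}{-\bar{d}}
&=\mat{\bar{d}}{v}{u-X\bar{d}}{-d'}
&&=\mat{d'}{v}{u}{-d'}\mat{1}{0}{-X}{1},\\
\mat{1}{Y}{0}{1}\mat{d'}{v}{u}{-d'}
&=\mat{d}{v-Yd'}{u}{-d'}
&&=\mat{d}{0}{u}{-d}\mat{1}{Y}{0}{1},\\
\mat{1}{0}{-Z}{1}\mat{d}{0}{u}{-d}
&=\mat{d}{0}{u-Zd}{-d}
&&=\mat{d}{0}{0}{-d}\mat{1}{0}{-Z}{1}.
\end{alignat*}
The three unipotent matrices are even equivariant automorphisms of the module $N\oplus\Sigma N$. Their product conjugates the differential of $\Kn\bar{N}$ into that of $N\oplus\Sigma N$.
\end{proof}

\subsection{Real Kn\"{o}rrer periodicity}

\begin{theorem}\label{thm:main}
The functor $\Kn:\MF_{\Gamma}(R,w)\rightarrow\MF_{\Gamma}(R\pser{u,v},w+uv)$ is an $R^{\Gamma}$-linear quasi-equivalence.
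\end{theorem}

\begin{proof}
By Proposition \ref{prop:ff}, only essential surjectivity remains. By Proposition \ref{prop:summand}, any object $N$ is the image of an idempotent endomorphism $\varepsilon$ of $\Kn\bar{N}$ in the homotopy category. By Proposition \ref{prop:ff} and Lemma \ref{lem:idem}, $\varepsilon$ is the class of $\Kn(q)$ for a closed even idempotent $q$ of $\bar{N}$. Then $N$ and $\Kn(q\bar{N})$ are both images of $\varepsilon$, so they are isomorphic in the homotopy category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:antilin}]
Under the action \eqref{eq:antilin}, an element of $\hat{G}\setminus G$ negates both $i$ and $y$. Hence $\hat{G}$ fixes the coordinates \eqref{eq:uv}. Apply Theorem \ref{thm:main} with $\Gamma=\hat{G}$, noting that $\mathbb{R}\subset R^{\hat{G}}$. The statement for $\Perf$ follows from Corollary \ref{cor:perf}.
\end{proof}

\section{Periodicity for Landau--Ginzburg orientifolds}\label{sec:orient}

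In this section, $R$ is in addition an algebra over a field $k$ in which $|G|$ is invertible. The grading $\pi$ is surjective, and $\hat{G}$ acts on $R$ by $k$-algebra automorphisms which multiply $w$ by the character $\pi$. The letter $g$ always denotes an element of $G$, and $\sigma$ an element of $\hat{G}\setminus G$.

\subsection{Duality for equivariant matrix factorizations}\label{sec:duality}

\begin{definition}\label{def:dual}
Let $p\in\Ztwo$ and $M\in\MF_G(R,w)$. Let $P_pM$ be the set of families $f=(f_{\sigma})_{\sigma\in\hat{G}\setminus G}$ of additive maps $f_{\sigma}:M\rightarrow R$ such that
\begin{equation}\label{eq:family}
f_{\sigma}(rm)=\sigma(r)f_{\sigma}(m),\qquad f_{\sigma g}(m)=f_{\sigma}(gm).
\end{equation}
Grade $P_pM$ so that $f_{\sigma}(m)=0$ unless $|f|+|m|=p$, and put
\[
(rf)_{\sigma}=rf_{\sigma},\qquad
(gf)_{\sigma}=g\circ f_{g^{-1}\sigma},\qquad
(df)_{\sigma}=-(-1)^{|f|}f_{\sigma}\circ d.
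\]
For a morphism $\phi$, define $P_p(\phi)$, and define $\Theta_M:M\rightarrow P_pP_pM$, by
\[
(P_p(\phi)f)_{\sigma}=(-1)^{|\phi||f|}f_{\sigma}\circ\phi,\qquad
(\Theta m)_{\sigma}(f)=(-1)^{|m||f|}\sigma\big(f_{\sigma^{-1}}(m)\big).
\]
\end{definition}

A family $f$ is determined by any one component $f_{\sigma}$, which can be an arbitrary $\sigma$-semilinear map. Hence $P_pM$ is free. Given $\sigma$ and a homogeneous basis $\{m_j\}$ of $M$, it has a \emph{dual basis} $\{f^j\}$ with $f^j_{\sigma}(m_l)=\delta_{jl}$.

\begin{lemma}\label{lem:duality}
The pair $(P_p,\Theta)$ is a $k$-linear duality structure on $\MF_G(R,w)$.
\end{lemma}

\begin{proof}
Write $P=P_p$. The action of $G$ on $PM$ is semilinear and commutes with $d$. Since $(d^2f)_{\sigma}=-\sigma(w)f_{\sigma}=wf_{\sigma}$, we see that $PM$ is an object of $\MF_G(R,w)$. The definitions give $P(\phi'\phi)=(-1)^{|\phi||\phi'|}P(\phi)P(\phi')$ and $d_{PM}=-P(d_M)$, so $P$ is a dg functor.

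The expression $(\Theta m)_{\sigma}(f)$ is $R$-linear in $m$ and $\sigma$-semilinear in $f$. Writing $\pm$ for $(-1)^{|m||f|}$, we have
\begin{align*}
(\Theta m)_{\sigma}(gf)&=\pm\,\sigma g\big(f_{g^{-1}\sigma^{-1}}(m)\big)=(\Theta m)_{\sigma g}(f),\\
(\Theta gm)_{\sigma}(f)&=\pm\,\sigma\big(f_{\sigma^{-1}g}(m)\big)=(g\Theta m)_{\sigma}(f).
\end{align*}
Thus $\Theta$ is an even equivariant map into $PPM$. It is bijective because it sends a basis to a double dual basis, up to signs. It is natural because
\[
(PP(\phi)\Theta m)_{\sigma}(f)=(-1)^{(|m|+|\phi|)|f|}\sigma\big(f_{\sigma^{-1}}(\phi m)\big)=(\Theta\phi m)_{\sigma}(f).
\]
Taking $\phi=d_M$ shows that $\Theta$ is closed. Finally,
\[
(P(\Theta)\Theta f)_{\sigma}(m)=(\Theta f)_{\sigma}(\Theta m)=\pm\,\sigma\big((\Theta m)_{\sigma^{-1}}(f)\big)=f_{\sigma}(m).\qedhere
\]
\end{proof}

\subsection{Real Kn\"{o}rrer periodicity}
Extend the action of $\hat{G}$ to $S=R\pser{u,v}$ by letting $G$ fix $u$ and $v$ and putting
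\[
\sigma(u)=-u,\qquad \sigma(v)=v.
\]
Then $\sigma(w+uv)=-(w+uv)$, so Lemma \ref{lem:duality} also applies to $\MF_G(S,w+uv)$. For elements $a=a_0e_0+a_1e_1$ and $b=b_0e_0+b_1e_1$ of $K$, define
\[
\beta_{\sigma}(a,b)=a_0\,\sigma(b_1)+a_1\,\sigma(b_0).
\]
This form is $S$-linear in $a$ and $\sigma$-semilinear in $b$, and it vanishes unless $|a|+|b|=1$. It satisfies
\begin{gather}
\beta_{\sigma g}(a,b)=\beta_{\sigma}(a,gb),\qquad \beta_{\sigma}(ga,b)=g\big(\beta_{g^{-1}\sigma}(a,b)\big),\label{eq:betaEquiv}\\
\beta_{\sigma}(b,a)=(-1)^{|a||b|}\sigma\big(\beta_{\sigma^{-1}}(a,b)\big),\label{eq:betaSym}\\
\beta_{\sigma}(da,b)=-(-1)^{|a|}\beta_{\sigma}(a,db).\label{eq:betaClosed}
\end{gather}
Equations \eqref{eq:betaEquiv} and \eqref{eq:betaSym} are immediate from the formula. Equation \eqref{eq:betaClosed} reads $u=-\sigma(u)$ for $a=b=e_0$ and $v=\sigma(v)$ for $a=b=e_1$. For the other pairs of basis vectors both sides vanish.

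\begin{theorem}\label{thm:form}
For each $p\in\Ztwo$, the maps $\psi_M:\Kn P_pM\rightarrow P_{p+1}\Kn M$ given by
\[
\psi(a\otimes f)_{\sigma}(b\otimes m)=(-1)^{|f||b|}\beta_{\sigma}(a,b)f_{\sigma}(m)
\]
make $\Kn$ a quasi-equivalence of $k$-linear dg categories with duality
\[
\big(\MF_G(R,w),P_p,\Theta\big)\xrightarrow{\sim}\big(\MF_G(S,w+uv),P_{p+1},\Theta\big).
\]
\end{theorem}

\begin{proof}
The functor $\Kn$ is a quasi-equivalence by Theorem \ref{thm:main} with $\Gamma=G$. The formula for $\psi$ is $R$-balanced in both tensor products and defines an even $S$-linear map. By \eqref{eq:betaEquiv}, the family $\psi(a\otimes f)$ satisfies \eqref{eq:family} and $\psi$ is equivariant. Up to signs, $\psi$ sends the basis $\{e_l\otimes f^j\}$ to the basis dual to $\{e_{1-l}\otimes m_j\}$, so it is bijective.

Put $\epsilon=(-1)^{|f||b|}$ and $\delta=(-1)^{|a|+|b|+|f|}$. Then
\begin{align*}
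\psi\big(d(a\otimes f)\big)_{\sigma}(b\otimes m)
&=\epsilon\,\beta_{\sigma}(da,b)f_{\sigma}(m)-\epsilon\delta\,\beta_{\sigma}(a,b)f_{\sigma}(dm),\\
\big(d\psi(a\otimes f)\big)_{\sigma}(b\otimes m)
&=-\epsilon(-1)^{|a|}\beta_{\sigma}(a,db)f_{\sigma}(m)-\epsilon\delta\,\beta_{\sigma}(a,b)f_{\sigma}(dm).
\end{align*}
These agree by \eqref{eq:betaClosed}, so $\psi$ is closed. For a morphism $\phi$, both $\psi\circ\Kn P_p(\phi)$ and $P_{p+1}\Kn(\phi)\circ\psi$ send $a\otimes f$ to the family
\[
b\otimes m\mapsto\epsilon\,\delta^{|\phi|}\beta_{\sigma}(a,b)f_{\sigma}(\phi m),
\]
so $\psi$ is natural. Finally, apply the two sides of \eqref{eq:form} to $b\otimes m$ and evaluate on $a\otimes f$. The results are
\begin{align*}
\big(\Theta(b\otimes m)\big)_{\sigma}\big(\psi(a\otimes f)\big)
&=(-1)^{|m|(|a|+|f|)}(-1)^{|a||b|}\sigma\big(\beta_{\sigma^{-1}}(a,b)\big)\,\sigma\big(f_{\sigma^{-1}}(m)\big),\\
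\psi(b\otimes\Theta m)_{\sigma}(a\otimes f)
&=(-1)^{|m|(|a|+|f|)}\beta_{\sigma}(b,a)\,\sigma\big(f_{\sigma^{-1}}(m)\big).
\end{align*}
They agree by \eqref{eq:betaSym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contra}]
Under the action \eqref{eq:contra}, the coordinates \eqref{eq:uv} satisfy $\sigma(u)=iy-z=-u$ and $\sigma(v)=iy+z=v$. Apply Theorem \ref{thm:form} to $(R,w)$ with $p=0$, and then to $(R\pser{y_1,z_1},w+y_1^2+z_1^2)$ with $p=1$. The statement for $\Perf$ follows from Corollary \ref{cor:perf} and Section \ref{sec:dg}.
\end{proof}

\begin{remark}\label{rem:sign}
Interchange $u$ and $v$ in the definition of $K$, and replace $\beta_{\sigma}(a,b)$ by $a_0\sigma(b_1)-a_1\sigma(b_0)$. Then \eqref{eq:betaEquiv} and \eqref{eq:betaClosed} still hold, while \eqref{eq:betaSym} acquires a minus sign. The same proof gives a quasi-equivalence from $(P_p,\Theta)$ to $(P_{p+1},-\Theta)$. Theorem \ref{thm:contra} therefore holds whichever sign convention is used for the shifted duality.
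\end{remark}

\subsection{Twists by $2$-cocycles}
Return to the two settings of the introduction. Let $\hat{G}$ act on $\mathbb{C}^{\times}$ through $\pi$, by complex conjugation in the antilinear setting and by inversion in the contravariant setting. A normalized $2$-cocycle $\hat{\mu}$ with values in this module defines an extension
\[
1\rightarrow\mathbb{C}^{\times}\rightarrow\hat{H}\rightarrow\hat{G}\rightarrow1.
\]
Let $H$ be the preimage of $G$, and let $\hat{H}$ act on $R$ through $\hat{G}$. The $\hat{\mu}$-twisted versions of $\MF_{\hat{G}}$ and $\MF_G$ are given by Definition \ref{def:MF} with $\Gamma=\hat{H}$ and $\Gamma=H$, respectively, subject to the condition that $\mathbb{C}^{\times}$ acts by scalar multiplication. The twisted dualities are given by Definition \ref{def:dual} with families indexed by $\hat{H}\setminus H$.

\begin{corollary}\label{cor:twist}
Theorems \ref{thm:antilin} and \ref{thm:contra} hold for $\hat{\mu}$-twisted matrix factorizations.
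\end{corollary}

\begin{proof}
Finiteness of $\Gamma$ was used only to average the section $s$ in Proposition \ref{prop:summand}. Here $\gamma s\gamma^{-1}$ depends only on the image of $\gamma$ in the finite group $\Gamma/\mathbb{C}^{\times}$, so we average over that group. The condition on $\mathbb{C}^{\times}$ is preserved by $\Kn$, by $N\mapsto\bar{N}$ and by passage to summands. It is also preserved by $P_p$, because the group element $c\in\mathbb{C}^{\times}$ sends $f$ to the family with components $f_{c^{-1}\sigma}=f_{\sigma c}=c\cdot f_{\sigma}$. The rest of the proofs is unchanged.
\end{proof}

\appendix
\section{Comparison of duality structures}\label{app:compare}

We check that Definition \ref{def:dual} gives the dualities of \cite[\S\S 5.1--5.3]{SY}. Fix $\sigma\in\hat{G}\setminus G$.

In \cite{SY}, $M^{\gamma}$ denotes $M$ with $r$ acting as $\gamma^{-1}(r)$, and $M^{\vee}=\Hom_R(M,R)$ has differential $\lambda\mapsto-(-1)^{|\lambda|}\lambda\circ d$. The shift acts on morphisms by $\Sigma\phi=(-1)^{|\phi|}\phi$. The unshifted and shifted duality functors are
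\[
Q_pM=\big((\Sigma^pM)^{\vee}\big)^{\sigma},\qquad p=0,1.
\]
The canonical isomorphism $(M^{\gamma})^{\vee}\simeq(M^{\vee})^{\gamma}$ is $\lambda\mapsto\gamma^{-1}\circ\lambda$. Inserting it into the definitions of \cite{SY}, we find that $g$ acts on $Q_pM$ by $\lambda\mapsto h\circ\lambda\circ h^{-1}$, where $h=\sigma^{-1}g\sigma$, and that the double dual map of $Q_0$ is
\[
(\Xi_0m)(\lambda)=(-1)^{|m|}\sigma\big(\lambda(\sigma^{-2}m)\big).
\]
For $Q_1$, one also moves $\Sigma$ past $(-)^{\vee}$ by the grading operator, which cancels the factor $(-1)^{|m|}$. The signed version multiplies the result by $-1$, giving
\[
(\Xi_1m)(\lambda)=-\sigma\big(\lambda(\sigma^{-2}m)\big).
\]
Taking the grading operator before rather than after the shift would negate $\Xi_1$. That convention is covered by Remark \ref{rem:sign}.

\begin{lemma}
The identity functor of $\MF_G(R,w)$, together with the maps
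\[
\iota:P_pM\rightarrow Q_pM,\qquad \iota f=(-1)^{p|f|}\sigma^{-1}\circ f_{\sigma},
\]
identifies the duality structure $(P_p,\Theta)$ with $(Q_p,\Xi_p)$.
\end{lemma}

\begin{proof}
The map $\iota$ is even, $R$-linear and bijective. It is closed and natural, since the factor $(-1)^{p|f|}$ absorbs the sign which $\Sigma^p$ puts on odd maps. It is equivariant because $g^{-1}\sigma=\sigma h^{-1}$, so that
\[
\sigma^{-1}\circ(gf)_{\sigma}=\sigma^{-1}g\circ f_{\sigma h^{-1}}=h\circ(\sigma^{-1}\circ f_{\sigma})\circ h^{-1}.
\]
Equation \eqref{eq:form} asks that $(\Xi_pm)(\iota f)=(\iota\Theta m)(f)$. Both sides vanish unless $|m|+|f|=p$. In that case, since $f_{\sigma}(\sigma^{-2}m)=f_{\sigma^{-1}}(m)$, both are equal to $(-1)^{|m|}f_{\sigma^{-1}}(m)$.
\end{proof}

\begin{thebibliography}{Kn\"{o}87}

\bibitem[BR06]{BR}
J.~Bertin and F.~Rosay, \emph{P\'{e}riodicit\'{e} de Kn\"{o}rrer \'{e}tendue}, arXiv:math/0609400, 2006.

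\bibitem[Bro16]{Bro}
M.~K. Brown, \emph{Kn\"{o}rrer periodicity and Bott periodicity}, Doc. Math. \textbf{21} (2016), 1459--1501.

\bibitem[BW23]{BW}
M.~K. Brown and M.~E. Walker, \emph{Idempotent completions of equivariant matrix factorization categories}, J. Algebra \textbf{634} (2023); arXiv:2212.14469.

\bibitem[CW25]{CW}
X.-W. Chen and W.~Wu, \emph{Noncommutative Kn\"{o}rrer periodicity via equivariantization}, arXiv:2509.05725, 2025.

\bibitem[Dyc11]{Dyc}
T.~Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[Eis80]{Eis}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[Ela14]{Ela}
A.~Elagin, \emph{On equivariant triangulated categories}, arXiv:1403.7027, 2014.

\bibitem[Hir17]{Hir}
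Y.~Hirano, \emph{Derived Kn\"{o}rrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. \textbf{153} (2017), 973--1007.

\bibitem[HW08]{HW}
K.~Hori and J.~Walcher, \emph{D-brane categories for orientifolds---the Landau--Ginzburg case}, J. High Energy Phys. (2008), no.~4, 030.

\bibitem[Kel06]{Kel}
B.~Keller, \emph{On differential graded categories}, International Congress of Mathematicians, Vol.~II, Eur. Math. Soc., Z\"{u}rich, 2006, 151--190.

\bibitem[KR08]{KR}
M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology II}, Geom. Topol. \textbf{12} (2008), 1387--1425.

\bibitem[Kn\"{o}87]{Kno}
H.~Kn\"{o}rrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.

\bibitem[Sch17]{Sch}
M.~Schlichting, \emph{Hermitian $K$-theory, derived equivalences and Karoubi's fundamental theorem}, J. Pure Appl. Algebra \textbf{221} (2017), 1729--1844.

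\bibitem[Sol89]{Sol}
{\O}.~Solberg, \emph{Hypersurface singularities of finite Cohen--Macaulay type}, Proc. London Math. Soc. (3) \textbf{58} (1989), 258--280.

\bibitem[SY22]{SY}
J.-L. Spellmann and M.~B. Young, \emph{Matrix factorizations, Reality and Kn\"{o}rrer periodicity}, arXiv:2204.13645, 2022.

\bibitem[Yos90]{Yos}
Y.~Yoshino, \emph{Cohen--Macaulay modules over Cohen--Macaulay rings}, London Math. Soc. Lecture Note Ser., vol.~146, Cambridge University Press, 1990.

\end{thebibliography}

\end{document}
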